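\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\HH{\mathrm{H}}
\def\tr{\mathrm{tr}}
\def\re{\mathop{\mathrm{Re}}}
\def\im{\mathop{\mathrm{Im}}}
\def\qed{\hfill$\square$\medskip}

\title{A uniform Lehmer bound for iterated Hopf plumbing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iterated Hopf plumbing on a fibered link gives Alexander polynomials that form a Salem-Boyd sequence $t^nP\pm P_*$. We prove that their Mahler measures converge uniformly in $P$: the number of terms whose logarithmic measure misses the limit by a given proportion is bounded independently of the degree and coefficients of $P$. Consequently, in any iterated plumbing, either the Mahler measure is constant or it exceeds $1.32$ apart from an absolutely bounded number of exceptions. We also characterize the isolated Salem fibered links by a signature, and answer three questions of Hironaka.
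\end{abstract}

\section{Introduction}

Let $(K,\Sigma)$ be a fibered link in $S^3$. Its {\it Alexander polynomial} $\Delta$ is the characteristic polynomial of the monodromy on $\HH_1(\Sigma;\R)$. For a non-zero Laurent polynomial $f$, put
$$
m(f)=\int_0^1\log|f(e^{2\pi i\theta})|\,d\theta .
$$
Then $M(f)=e^{m(f)}$ is the {\it Mahler measure} of $f$. For a polynomial $f$, we write $N(f)$ for the number of roots outside the unit circle $\T$, and set $f_*(t)=t^{\deg f}f(1/t)$.

Lehmer \cite{Lehmer} asked whether the measures of integer polynomials accumulate at $1$. Up to its constant, the best general lower bound is Dobrowolski's \cite{Dob}, which tends to $1$ as the degree grows. Smyth \cite{Smyth} proved that
$$
M(f)\ge\theta_0=M(t^3-t-1)=1.3247\ldots
$$
whenever $f\in\Z[t]$, $f(0)\neq0$ and $f_*\ne\pm f$. Alexander polynomials fall in the case that Smyth's theorem leaves open.

Hironaka \cite{Hir} approached the question through {\it iterated Hopf plumbing}. A properly embedded path on $\Sigma$ and a choice of sign determine fibered links $(K_n,\Sigma_n)$, $n\ge1$, starting with $K_1=K$. She showed that their Alexander polynomials satisfy
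\begin{equation}\label{SB}
(t+1)\Delta_n(t)=t^nP(t)\pm P_*(t)
\end{equation}
for a fixed integer polynomial $P$, and that $M(\Delta_n)\to M(P)$. Such sequences go back to Salem \cite{Salem} and Boyd \cite{Boyd77}. Convergence under more general twisting is due to Silver and Williams \cite{SW}.

Call $P$ {\it degenerate} if $P=t^eG$ with $G_*=\pm G$. In that case $M(\Delta_n)$ does not depend on $n$. Otherwise $M(P)\ge\theta_0$, so each sequence contains only finitely many links of measure close to $1$. Our main result is that this finite number has a universal bound.

\begin{theorem}\label{main}
There is an absolute constant $n_0$ with the following property. For every fibered link and every iterated Hopf plumbing on it, either $M(\Delta_n)$ is independent of $n$, or
$$
M(\Delta_n)>1.32
$$
for all but at most $n_0$ values of $n$.
\end{theorem}

The statement is analogous to the universal bound of Hodgson and Kerckhoff \cite{HK} on the number of exceptional Dehn fillings. Exceptions do occur: for $P=t^3-t-1$, the polynomial $t^8P-P_*$ has Lehmer's measure $1.17628\ldots$. Theorem~\ref{main} does not settle Lehmer's problem, since every fibered link is the first term of an iterated plumbing, and that term may be exceptional.

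We deduce Theorem~\ref{main} from an inequality valid for all Salem-Boyd sequences. Throughout, $C$ and $c$ denote positive absolute constants, which may change from line to line. They are effective, but we make no attempt to estimate them.

\begin{theorem}\label{defect}
Let $P\in\Z[t]$ be non-zero and non-degenerate, and let $Q_n=t^nP\pm P_*$, where the sign may depend on $n$. For every set $J$ of $k\ge1$ integers,
$$
\sum_{n\in J}|m(Q_n)-m(P)|\le C\left(m(P)+\sqrt k\,\log 2k\right).
$$
\end{theorem}

The term $m(P)$ on the right is needed, because $tP-P_*=t^2-1$ for every $P=t-a$.

\begin{corollary}\label{uniform}
Let $P$ be as above and let $0<\epsilon<1$. At most $C\epsilon^{-2}\log^2(2/\epsilon)$ integers $n$ satisfy $|m(Q_n)-m(P)|>\epsilon\, m(P)$. At most $C\epsilon^{-3}\log^2(2/\epsilon)$ pairs of coprime integers $(a,b)$, $a\ge1$, satisfy
$$
\left|m\bigl(t^bP(t^a)\pm P_*(t^a)\bigr)-m(P)\right|>\epsilon\, m(P).
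$$
\end{corollary}

This is a uniform version, for the polynomials $yP(x)\pm P_*(x)$, of the limit theorem of Boyd \cite{Boyd81} and Lawton \cite{Lawton}. Error terms in that theorem have been given by Condon \cite{Condon}, by Dimitrov and Habegger \cite[Appendix A]{DH}, and by Brunault, Guilloux, Mehrabdollahei and Pengo \cite{BGMP}. They become small only beyond a threshold that depends on the polynomial, for instance through its degree and number of terms.

The proof follows the pattern of Nevanlinna's second main theorem. If $m(Q_n)$ is much smaller than $m(P)$, then $P/P_*$ is very close to $\pm t^{-n}$ on part of $\T$. The second derivative of its argument is very small there, whatever $n$ is. The usual lower bound for this derivative comes from Jensen's formula and loses the logarithm of the degree. (For an earlier use of Wronskians with Mahler measure, see Vaaler \cite{Vaaler}.) Section~\ref{roots} removes that loss by using a resultant, and Section~\ref{convergence} completes the proof.

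Our second subject is the poset introduced in \cite{Hir}. A fibered link is a {\it Salem fibered link} if $N(\Delta)=1$. We call a path, together with a sign of plumbing, a {\it P-V locus} if $N(P)=1$ and the root of $P$ outside $\T$ is a Pisot-Vijayaraghavan number up to sign. Trefoil plumbings along P-V loci generate a partial order on Salem fibered links. A Salem fibered link with no P-V locus is {\it isolated}. Hironaka asked whether the poset of Salem fibered knots is connected, whether isolated links exist, and whether three particular two-bridge links are isolated.

\begin{theorem}\label{isolated}
Let $(K,\Sigma)$ be a Salem fibered link, and let $f$ be the non-cyclotomic irreducible factor of $\Delta$. Let $(p,q)$ be the signature of the symmetrized Seifert form on the $f$-primary part of $\HH_1(\Sigma;\Q)$. Then $(K,\Sigma)$ is isolated if and only if $\min(p,q)>1$.
\end{theorem}

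\begin{corollary}\label{answers}
The links $K_{3,5}$, $K_{3,8}$ and $K_{5,9}$ of \cite[\S5]{Hir} are isolated. The poset of Salem fibered knots has infinitely many connected components.
\end{corollary}

These are proved in Sections~\ref{poset} and~\ref{examples}.

\section{Hopf plumbing and the phase of a sequence.}\label{plumbing}

We first record the formulas of \cite[\S2]{Hir}. Let $S$ be a Seifert matrix for $\Sigma$. It is invertible over $\Z$, and $\Delta$ is the characteristic polynomial of $H=S^{-1}S^\tr$. Let $v$ be the vector of intersection numbers of the basis curves with the plumbing path. For positive or negative plumbing,
\begin{equation}\label{Pformula}
P=\Delta\cdot(1\pm g),\qquad g(t)=v^\tr(tS-S^\tr)^{-1}v .
\end{equation}
The surface $\Sigma_n$ has $n-1$ new Hopf bands, and $\Sigma_3$ is the trefoil plumbing. If $K$ has $r$ components, the sign in (\ref{SB}) is $(-1)^{n+r}$.

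Now let $P$ be any non-degenerate integer polynomial. Write $P=t^eP_1$ with $P_1(0)\ne0$, let $G=\gcd(P_1,(P_1)_*)$, and put $A=P_1/G$. Then $G_*=\pm G$, and
$$
Q_n=G\cdot(t^{n+e}A\pm A_*).
$$
The polynomial $A$ is non-constant and prime to $A_*$, and $A(0)\ne0$. In particular, it has no roots on $\T$. Until the end of Section~\ref{convergence} we use the notation
$$
d=\deg A,\qquad h=m(A),\qquad
u(t)=\frac{A(t)}{A_*(t)}=\prod_{j=1}^d\frac{t-\alpha_j}{1-\overline\alpha_jt},
$$
where the $\alpha_j$ are the roots of $A$, listed with multiplicity. By Smyth's theorem,
\begin{equation}\label{smyth}
\log\theta_0\le h\le m(P),
\end{equation}
so additive constants can be absorbed into $Ch$. Since $|A_*|=|A|$ on $\T$, we have
\begin{equation}\label{difference}
m(Q_n)-m(P)=\int_0^1\log|1\pm t^{n+e}u(t)|\,d\theta,\qquad t=e^{2\pi i\theta}.
\end{equation}

The {\it phase} is the real analytic function $\phi:\R\to\R$, unique up to adding an integer, with $u(e^{2\pi i\theta})=e^{2\pi i\phi(\theta)}$. Each factor of $u$ maps $\T$ homeomorphically to itself, so
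\begin{equation}\label{variation}
\int_0^1|\phi'|\,d\theta\le d .
\end{equation}
Also $\phi'=tu'/u$ is a non-constant rational function of $t$ of degree at most $2d$. The main step of the paper is to show that $|\phi''|$ is seldom much smaller than $d^2$.

\begin{proposition}\label{key}
We have
$$
\int_0^1\log^+\frac{d^2}{|\phi''(\theta)|}\,d\theta\le Ch .
$$
\end{proposition}

We first dispose of the case in which $h$ is not small compared with $\log d$.

\begin{lemma}\label{crude}
The integral in Proposition~\ref{key} is at most $C(h+\log 2d)$.
\end{lemma}

\noindent{Proof.} We have $\phi''=2\pi i\,W/(AA_*)^2$ for a non-zero $W\in\Z[t]$. Hence $\int\log|\phi''|\ge-4h$. On the other hand, $|\phi''|\le4\pi\sum_j|\alpha_j|/|t-\alpha_j|^2$, which gives $\int|\phi''|^{1/4}\le Cd$. By concavity of the logarithm, $\int\log^+|\phi''|\le C\log2d$. Now integrate
$$
\log^+(d^2/|\phi''|)\le2\log d+\log^+|\phi''|-\log|\phi''|.
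$$
\qed

\section{Roots of a polynomial prime to its reciprocal.}\label{roots}

In this section we prove Proposition~\ref{key}. By Lemma~\ref{crude}, we may assume that $h\le\log d$ and that $d$ exceeds any given absolute constant.

We choose a coordinate in which the roots have density one. Write
$$
\alpha_j=e^{2\pi i\zeta_j/d},\qquad x_j=\re\zeta_j,\qquad y_j=|\im\zeta_j| .
$$
The zeros of $U(\zeta)=u(e^{2\pi i\zeta/d})$ form the multiset $Z=\bigcup_j(\zeta_j+d\Z)$. The poles of $U$ are their complex conjugates, and no zero is a pole. The partial fraction expansion of the cotangent gives
\begin{equation}\label{V}
V(\zeta):=\frac{U'(\zeta)}{U(\zeta)}=\sum_{\xi\in Z}\left(\frac1{\zeta-\xi}-\frac1{\zeta-\overline\xi}\right).
\end{equation}
For real $x$ we have $V'(x)=2\pi i\,\phi''(x/d)/d^2$. Thus it suffices to prove
\begin{equation}\label{goal}
\int_0^d\log^+\frac1{|V'(x)|}\,dx\le Cdh .
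\end{equation}
Since $\sum_j\bigl|\log|\alpha_j|\bigr|\le2h$, we have
\begin{equation}\label{heights}
2\pi\sum_{j=1}^dy_j\le2dh .
\end{equation}

\subsection{The resultant.}

Bounding a logarithmic energy by means of a non-zero integer is a standard idea; see Favre and Rivera-Letelier \cite{FRL}. The integer normally used is the discriminant, which leaves an error of order $d\log d$. The resultant of $A$ and $A_*$ leaves no such error. Put
$$
s_l=\sum_{j=1}^de^{2\pi il(x_j+iy_j)/d},\qquad
\Gamma_j(\rho)=\sum_{\xi\in Z}\log^+\frac{\rho}{|\zeta_j-\overline\xi|}.
$$

\begin{lemma}\label{energy}
We have $\sum_{l\ge1}|s_l|^2/l\le4dh$. For any $\rho_1,\dots,\rho_d\in[0,d/2)$,
$$
\sum_{j=1}^d\Gamma_j(\rho_j)\le4dh+2\pi\sum_{j=1}^d\rho_j .
$$
\end{lemma}

\noindent{Proof.} Let $F(\zeta)=\log|2\sin(\pi\zeta/d)|$. Let $a_d$ and $a_0$ be the extreme coefficients of $A$; both are at most $e^h$ in absolute value. Then
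$$
1\le|\mathrm{Res}(A,A_*)|=|a_d|^{2d}\prod_{j,j'}|1-\alpha_j\overline\alpha_{j'}|
=|a_da_0|^d\prod_{j,j'}e^{F(\zeta_j-\overline\zeta_{j'})},
$$
and so $\sum_{j,j'}F(\zeta_j-\overline\zeta_{j'})\ge-2dh$.

Set $w_j=x_j+i(y_j+\rho_j)$. For $\im\zeta>0$ we have
$$
F(\zeta)=\frac\pi d\im\zeta-\re\sum_{l\ge1}\frac1l e^{2\pi il\zeta/d}.
$$
Sum this over the points $w_j-\overline w_{j'}$ and use (\ref{heights}). We obtain
\begin{multline}\label{master}
\sum_{l\ge1}\frac1l\Bigl|\sum_je^{2\pi ilw_j/d}\Bigr|^2
+\sum_{j,j'}\Bigl[F(w_j-\overline w_{j'})-F(\zeta_j-\overline\zeta_{j'})\Bigr]\\
\le4dh+2\pi\sum_j\rho_j .
\end{multline}
Every bracket is non-negative, because $|\sin(x+iy)|^2=\sin^2x+\sinh^2y$. Taking all $\rho_j=0$ proves the first claim.

For given $j,j'$, at most one point of $\overline\zeta_{j'}+d\Z$ lies at a distance $\delta<\rho_j$ from $\zeta_j$. If there is such a point, then $\sinh|\im z|\le|\sin z|\le\sinh|z|$ shows that the bracket is at least
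$$
\log\frac{\sinh(\pi\rho_j/d)}{\sinh(\pi\delta/d)}\ge\log\frac{\rho_j}{\delta}.
$$
The second claim now follows from (\ref{master}).\qed

\subsection{Regular scales.}

A {\it scale} is one of the numbers $1,2,4,8,\dots$. For a real number $x$ and a scale $\ell$, define the smoothed density of zeros
$$
\nu(x,\ell)=\frac1\pi\sum_{\xi\in Z}\frac{\ell+|\im\xi|}{(x-\re\xi)^2+(\ell+|\im\xi|)^2}.
$$
Let $\nu'(x,\ell)$ be the part of this sum with $|\im\xi|>\ell$. We say that $\ell$ is {\it regular at $x$} if
$$
|\nu(x,\ell)-1|\le1/2\qquad\mbox{and}\qquad\nu'(x,\ell)\le1/4 .
$$
Let $\ell(x)$ be the least scale such that it and all larger scales are regular at $x$. If there is none, put $\ell(x)=\infty$.

\begin{lemma}\label{scales}
We have $\int_0^d\ell(x)\,dx\le Cdh$. If $r\ge\ell(x)$ is a scale, then at least $r/3$ zeros $\xi\in Z$ satisfy $|\re\xi-x|\le256r$ and $|\im\xi|\le r$.
\end{lemma}

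\noindent{Proof.} The Fourier series of the Poisson kernel gives
$$
\nu(x,\ell)=1+\frac2d\re\sum_{l\ge1}\overline s_l\,e^{2\pi il(x+i\ell)/d}.
$$
Thus $\int_0^d(\nu-1)^2dx=(2/d)\sum_l|s_l|^2e^{-4\pi l\ell/d}$. Also $\int_0^d\nu'\,dx=\#\{j:y_j>\ell\}$. The set $E_\ell\subset[0,d]$ where $\ell$ is not regular therefore has measure
$$
|E_\ell|\le\frac8d\sum_l|s_l|^2e^{-4\pi l\ell/d}+4\,\#\{j:y_j>\ell\}.
$$
Summing over scales, we have $\sum_\ell\ell e^{-4\pi l\ell/d}\le d/l$ and $\sum_{\ell<y_j}\ell\le2y_j$. Hence, by Lemma~\ref{energy} and (\ref{heights}),
$$
\int_0^d\ell(x)\,dx\le d+\sum_\ell2\ell\,|E_\ell|\le Cdh .
$$

For the second claim, consider a zero with $|\im\xi|\le r$ and $X=|\re\xi-x|>256r$. It contributes at most $2r/(\pi X^2)$ to $\nu(x,r)$, and at least $256r/(3\pi X^2)$ to $\nu(x,256r)$. Since $\nu(x,256r)\le3/2$, all such zeros together contribute less than $1/8$ to $\nu(x,r)$. The zeros in the statement therefore contribute at least $1/2-1/4-1/8=1/8$. Each contributes at most $1/(\pi r)$.\qed

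\subsection{A local estimate.}

The next lemma says that $V'$ can be very small only if each nearby zero of $U$ is almost cancelled by poles.

\begin{lemma}\label{local}
Let $U$ be a meromorphic function on the plane with zeros $a_j$ and poles $\overline a_j$, no zero being a pole. Suppose that
$$
V=\frac{U'}U=\sum_j\left(\frac1{z-a_j}-\frac1{z-\overline a_j}\right),\qquad
\sum_j\frac{1+|\im a_j|}{1+|a_j|^2}\le L,
$$
where $L\ge1$. Let $a$ be a zero with $|a|\le1$, and put $\Gamma=\sum_j\log^+(1/|a-\overline a_j|)$. Then
$$
T:=\int_{-1}^1\log^+\frac1{|V'(x)|}\,dx\le C(L+\Gamma).
$$
\end{lemma}

\noindent{Proof.} The number $n$ of zeros with $|a_j|<8$ is at most $65L$. Let $D(z)$ be the product of $(z-a_j)(z-\overline a_j)$ over these zeros. The other zeros contribute at most $CL$ to $|V'|$ on $|z|\le6$. Hence $D^2V'$ is holomorphic on this disk, and for a suitable absolute constant $C_1$, both $|D^2|$ and $|D^2V'|$ are at most $e^{C_1L}$ there. The function
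$$
s=C_1L-\log|D^2V'|
$$
is thus superharmonic on $|z|<6$, and $s\ge\log^+(1/|V'|)$.

Every non-negative superharmonic function $s$ on $|z|<6$ satisfies
$$
\int_{-1}^1s(x)\,dx\le C\inf_{|z|\le4}s(z).
$$
Indeed, by the Riesz decomposition it is enough to check this for positive harmonic functions and for Green functions. For the former, and for Green functions with pole outside $|z|\le5$, it is Harnack's inequality. For the remaining Green functions, the left side is bounded above and the infimum is bounded below. It follows that $|D^2V'|\le e^{C_1L-cT}$ on $|z|\le4$.

By averaging, there is a $\rho\in[2,4]$ with $\sum_{|a_j|<8}\log^+\bigl(1/\bigl|\rho-|a_j|\bigr|\bigr)\le n$. On the circle $|z|=\rho$ we then have $|D|\ge e^{-2n}$, and so
$$
|V'|\le\eta:=e^{CL-cT}.
$$
If $\eta\ge1$ we are done. Otherwise, let $\lambda=V(\rho)$. Integrating twice along the circle shows that
$$
E(z)=\frac{U(z)}{U(\rho)}e^{-\lambda(z-\rho)}-1
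$$
satisfies $|E|\le C\eta$ on $|z|=\rho$. Let $b(z)=\prod_{|a_j|<\rho}(z-\overline a_j)$. Then $bE$ is holomorphic on $|z|\le\rho$, and $E(a)=-1$. The maximum principle gives
$$
e^{-\Gamma}\le|b(a)|\le C\,8^n\eta ,
$$
which is the required bound on $T$.\qed

\noindent{Proof of Proposition~\ref{key}.} For $x\in\R/d\Z$, let $r(x)$ be the least scale $r$ such that $[x-r,x+r]$ contains a point $x'$ with $\ell(x')\le r$. Lemma~\ref{scales} gives $r(x)\le C\sqrt{dh}$. As $h\le\log d$ and $d$ is large, we may assume that $r(x)<d/10^4$ for all $x$. For $r=r(x)$ we have
\begin{equation}\label{square}
r^2\le2\int_{x-r}^{x+r}\ell(y)\,dy .
\end{equation}
This is clear if $r=1$. If $r>1$, minimality gives $\ell>r/2$ on $[x-r/2,x+r/2]$.

Apply the Vitali covering lemma to the intervals $[x-300r(x),x+300r(x)]$ in $\R/d\Z$. We obtain finitely many disjoint ones, $I$, whose concentric triples $3I$ cover the circle. Write $r_I$ and $x'_I$ for the corresponding scales and points. By (\ref{square}) and Lemma~\ref{scales},
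\begin{equation}\label{squares}
\sum_Ir_I^2\le Cdh .
\end{equation}
For each $I$, choose $\lceil r_I/3\rceil$ of the zeros that Lemma~\ref{scales} provides near $x'_I$. Their real parts lie in $I$, so their indices form disjoint subsets $Z_I$ of $\{1,\dots,d\}$. Put $\rho_j=1024r_I$ for $j\in Z_I$, and $\rho_j=0$ for all other $j$.

Fix $I$, and pass to the coordinate $z=(\zeta-x'_I)/(1024r_I)$. The interval $3I$ lies in $[-1,1]$, and the chosen zeros lie in $|z|\le1$. Since $\nu(x'_I,1024r_I)\le3/2$, formula (\ref{V}) shows that Lemma~\ref{local} applies with $L=Cr_I$. Returning to the coordinate $\zeta$ changes $\log|V'|$ by $2\log(1024r_I)$. Thus, for each $j\in Z_I$,
$$
\int_{3I}\log^+\frac1{|V'|}\,dx\le Cr_I\bigl(r_I+\Gamma_j(\rho_j)\bigr).
$$
Average over $j\in Z_I$ and sum over $I$. By Lemma~\ref{energy},
$$
\int_0^d\log^+\frac1{|V'|}\,dx\le C\sum_Ir_I^2+C\sum_j\Gamma_j(\rho_j)
\le Cdh+C\sum_Ir_I^2 .
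$$
With (\ref{squares}), this proves (\ref{goal}).\qed

\section{Uniform convergence of Mahler measures.}\label{convergence}

Write $\|x\|$ for the distance from $x$ to $\Z$. In this section $J$ is a set of $k\ge1$ integers, and unmarked integrals are over $0\le\theta\le1$, with $t=e^{2\pi i\theta}$. The first lemma controls, at each point of the circle, the worst of the $k$ terms.

\begin{lemma}\label{proximity}
Let $a\ge1$ be an integer, let $\gamma\in\R$, and put $\sigma_n(\theta)=a\phi(\theta)+n\theta+\gamma$. Then
$$
\int\max_{n\in J}\log\frac1{\|\sigma_n\|}\le C(h+\log2k).
$$
\end{lemma}

\noindent{Proof.} Put $\psi=\phi'/d$ and $\kappa_n=n/(ad)$, so that $\sigma_n'=ad(\psi+\kappa_n)$. Define
$$
X_n=\frac{|\sigma_n'|\,\|\sigma_n\|^{-1/2}}{ad+|n|},\qquad
Y_n=\begin{cases}d^{-1}|\psi'|\,|\psi+\kappa_n|^{-1/2}&\mbox{if }|\psi+\kappa_n|\le1,\\0&\mbox{otherwise.}\end{cases}
$$
The function $t^nu^a$ is non-constant of degree at most $ad+|n|$. So $\sigma_n$ takes each value modulo $1$ at most $ad+|n|$ times on $[0,1)$. Likewise, $\psi$ takes each value at most $2d$ times. Changing variables gives $\int X_n\le3$ and $\int Y_n\le8$.

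Let $R=d^2/|\phi''|=d/|\psi'|$. Apart from finitely many points, we have $|\psi+\kappa_n|^{-1}\le1+Y_n^2R^2$, and hence
\begin{align*}
\|\sigma_n\|^{-1/2}=X_n\frac{1+|\kappa_n|}{|\psi+\kappa_n|}
&\le X_n\left(1+\frac{1+|\psi|}{|\psi+\kappa_n|}\right)\\
&\le X_n\,(2+|\psi|)\,(1+Y_n)^2\max(1,R)^2 .
\end{align*}
The integrand in the statement is therefore at most
$$
2\log\Bigl(1+\sum_{n\in J}X_n\Bigr)+2\log(2+|\psi|)+4\log\Bigl(1+\sum_{n\in J}Y_n\Bigr)+4\log^+R .
$$
By concavity and (\ref{variation}), the first three terms have integral at most $C\log2k$. The last is bounded by Proposition~\ref{key}.\qed

The second lemma shows that the other $k-1$ terms nearly cancel.

\begin{lemma}\label{crowding}
There is a function $\Omega\ge0$ on $\T$, depending only on $J$, with $\int\Omega\le C\sqrt k\log2k$, such that for all $t,w\in\T$,
$$
-\Omega(t)-\max_{n\in J}\log^+\frac1{|t^n-w|}\ \le\ \sum_{n\in J}\log|t^n-w|\ \le\ \Omega(t).
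$$
\end{lemma}

\noindent{Proof.} Let $\delta=(2k)^{-4}$ and $r=1-\delta$. Define
$$
\Omega_1(t)=\sum_{l\ge1}\frac{r^l}l\Bigl|\sum_{n\in J}t^{nl}\Bigr|,\qquad
\Omega_2(t)=\sum_{\substack{n,n'\in J\\ n\ne n'}}\log\left(1+\frac{2\delta}{|t^n-t^{n'}|}\right).
$$
Parseval's identity gives $\int\Omega_1\le\sqrt k\log(1/\delta)$. The bound $\log(1+x)\le\sqrt x$ gives $\int\Omega_2\le Ck^2\sqrt\delta\le C$. We take $\Omega=\Omega_1+\Omega_2+1$.

The power series of the logarithm shows that $\bigl|\sum_n\log|1-rt^n\overline w|\bigr|\le\Omega_1(t)$. For $z\in\T$ we have $|1-rz|^2=\delta^2+r|1-z|^2$, so
$$
-\log\left(1+\frac\delta{|1-z|}\right)\le\log|1-z|-\log|1-rz|\le\frac12\log\frac1r .
$$
Summing the right inequality over $z=t^n\overline w$ gives the upper bound. For the lower bound, choose $n'\in J$ with $t^{n'}$ nearest to $w$. For $n\ne n'$ we have $|t^n-w|\ge|t^n-t^{n'}|/2$, so these terms lose at most $\Omega_2(t)$ in total. The term $n'$ loses at most $\log2+\log^+(1/|t^{n'}-w|)$.\qed

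\noindent{Proof of Theorem~\ref{defect}.} After splitting $J$ into at most four sets, we may assume that the sign in (\ref{difference}) and the sign of $m(Q_n)-m(P)$ are both constant on $J$. For $w=\mp1/u(t)$ and a suitable $\gamma\in\{0,1/2\}$,
$$
|1\pm t^nu(t)|=|t^n-w|\ge4\|\phi(\theta)+n\theta+\gamma\| .
$$
Apply Lemma~\ref{crowding} to the set $J+e$ and this $w$, and integrate. By (\ref{difference}) and Lemma~\ref{proximity} with $a=1$,
$$
\Bigl|\sum_{n\in J}\bigl(m(Q_n)-m(P)\bigr)\Bigr|\le C\bigl(h+\sqrt k\log2k\bigr).
$$
Since $h\le m(P)$, the theorem follows.\qed

\noindent{Proof of Corollary~\ref{uniform}.} If $k$ integers satisfy the first inequality, then Theorem~\ref{defect} and (\ref{smyth}) give $\epsilon k\le C\sqrt k\log2k$. This proves the first claim.

Now let $(a,b)$ be coprime, and put $b'=b+ae$. Multiplying the values of $1\pm t^{b'}u(t^a)$ at the $a$ points $\omega t$ with $\omega^a=1$, we find that
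$$
m\bigl(t^bP(t^a)\pm P_*(t^a)\bigr)-m(P)=\frac1a\int\log|1\pm t^{b'}u(t)^a|
$$
for a suitable sign on the right. The integrand is at most $\log2$. By Lemma~\ref{proximity} with $k=1$, the right side is therefore at most $Ch/a$ in absolute value. So only $a\le C/\epsilon$ can occur. For each such $a$, apply the first claim to $P(t^a)$.\qed

\noindent{Proof of Theorem~\ref{main}.} If $P=t^eG$ is degenerate, then (\ref{SB}) gives $M(\Delta_n)=M(G)$ for all $n\ge1$. Otherwise, apply Corollary~\ref{uniform} with $\epsilon=1/100$, and note that $\theta_0^{0.99}>1.32$.\qed

\section{Isolated Salem fibered links.}\label{poset}

Let $(K,\Sigma)$ be a Salem fibered link, with $S$, $H$, $v$ and $g$ as in Section~\ref{plumbing}. The irreducible factor $f$ has two real roots $\lambda^{\pm1}$ off $\T$, and its other roots lie on $\T$. The quotient $\Delta/f$ is a product of cyclotomic polynomials. Accordingly
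$$
\HH_1(\Sigma;\Q)=W_f\oplus W_c,\qquad W_f=\ker f(H),
$$
where $W_c$ is the invariant complement.

From now on $G$ denotes the matrix $S+S^\tr=S(1+H)$. Both $S$ and $G$ are invariant under $H$. Hence the two summands are orthogonal, and $G$ is non-degenerate on $W_f$. The eigenvectors for $\lambda^{\pm1}$ span a plane of signature $(1,1)$. Each root $\omega\in\T$ of $f$ has an eigenvector $x_\omega$, and the sign of $x_\omega^*Gx_\omega$ is its Milnor signature \cite{Milnor}. Thus $\min(p,q)=1$ exactly when all these signs agree.

We compare the signs with a winding number. Counts of this kind are familiar from the interlacing arguments of Boyd \cite{Boyd77} and of McKee and Smyth \cite{MS}. Suppose that $P=B\Phi$, where $\Phi$ is a product of cyclotomic polynomials and $B$ is monic of degree $b$ with no roots on $\T$. By (\ref{SB}) with $n=1$,
$$
R:=(t+1)\Delta/\Phi=tB+\eta B_*,\qquad\eta=\pm1 .
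$$
The function $w=\eta tB/B_*$ maps $\T$ to itself with degree $b+1-2N(B)$. On $\T$ it equals $-1$ exactly at the roots of $R$. At a simple root $\omega\in\T$ of $R$, its angular derivative $\kappa(\omega)=\omega w'(\omega)/w(\omega)$ is real and non-zero. By (\ref{Pformula}),
\begin{equation}\label{residue}
\frac{t}{t+1}\,(1\pm g)=\frac{w}{w+1},
\end{equation}
and the right side has residue $\omega/\kappa(\omega)$ at $\omega$.

\begin{lemma}\label{signs}
Let $\omega\in\T$ be a root of $f$. The residue of $g$ at $\omega$ is $(1+\omega)|v^\tr x_\omega|^2/(x_\omega^*Gx_\omega)$. If $P=B\Phi$ as above, then
$$
\frac1{\kappa(\omega)}=\pm\frac{|v^\tr x_\omega|^2}{x_\omega^*Gx_\omega},
$$
where $\pm$ is the sign of the plumbing.
\end{lemma}

\noindent{Proof.} The matrix $\omega S-S^\tr$ has right kernel spanned by $x=x_\omega$ and left kernel spanned by $x^*$. Since $\omega$ is a simple root of $\Delta$, the residue of $(tS-S^\tr)^{-1}$ is $xx^*/(x^*Sx)$. Also $x^*Gx=(1+\omega)x^*Sx$. This proves the first claim, and the second follows from (\ref{residue}).\qed

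\noindent{Proof of Theorem~\ref{isolated}.} Suppose that there is a P-V locus. By Kronecker's theorem, $P=B\Phi$ as above, with $N(B)=1$. So $w$ has degree $b-1$ on $\T$. The polynomial $R$ has degree $b+1$ and vanishes at $\lambda^{\pm1}$, so it has at most $b-1$ roots on $\T$, counted with multiplicity. It follows that all these roots are simple and have $\kappa>0$. By Lemma~\ref{signs}, the signs of the $x_\omega^*Gx_\omega$ agree.

Conversely, suppose that $\pm x_\omega^*Gx_\omega>0$ for all roots $\omega\in\T$ of $f$. Choose $x_0\in W_f$ with $\pm x_0^\tr Gx_0<0$, scaled so that $v=Gx_0$ is a primitive integer vector. The functional $v^\tr$ vanishes on $W_c$, and hence on the classes of the boundary curves. It is therefore dual to a primitive homology class of the surface obtained by capping off $\Sigma$. Such a class is represented by a simple closed curve. Dragging a point of this curve to $\partial\Sigma$ gives a properly embedded path with vector $v$. Plumb along it with sign $\pm$. We have
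$$
g(t)=x_0^\tr G\,(t-H)^{-1}(1+H)x_0 .
$$
Thus $g$ has poles only at roots of $f$, all simple, and $\pm g(-1)=\mp x_0^\tr Gx_0>0$.

Put $B=f\cdot(1\pm g)$ and $\Phi=\Delta/f$. Then $P=B\Phi$, $b=\deg f$, and $tB+\eta B_*=(t+1)f$. Since $v$ is rational and non-zero on $W_f$, and $f$ is irreducible, we have $v^\tr x_\omega\ne0$ for each $\omega$. By the residue formula for $g$, this gives $B(\omega)\ne0$. Also $B(-1)\ne0$. A root of $B$ on $\T$ would be a root of $B_*$, and so of $(t+1)f$. Hence $B$ has no roots on $\T$.

The polynomial $R=(t+1)f$ has $b-1$ roots on $\T$, all simple. At the roots of $f$ we have $\kappa>0$ by Lemma~\ref{signs}. At $-1$, equation (\ref{residue}) gives $1/\kappa(-1)=1\pm g(-1)>0$. So $w$ has degree $b-1$ on $\T$, and $N(B)=1$. The root of $B$ outside $\T$ is then a P-V number up to sign.\qed

\section{Three two-bridge links.}\label{examples}

The link $K_{m,n}$ of \cite[\S5]{Hir} bounds a linear plumbing of $m$ negative Hopf bands followed by $n$ positive ones. Its Seifert matrix has diagonal entries $\varepsilon_j$, equal to $-1$ for $j\le m$ and to $1$ for $j>m$. The entries just above the diagonal are $-1$, and all others are zero. The form $G$ is negative definite on the first $m$ coordinates and positive definite on the last $n$, so it has signature $(n,m)$.

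Put $x=-t$ and $[j]=1+x+\cdots+x^{j-1}$. Expanding the tridiagonal determinant gives
$$
\pm\Delta(-x)=[m+1][n+1]+x[m][n].
$$
For the three links in Hironaka's table, this factors as shown below. The polynomials $f$ are the minimal polynomials listed there.

\begin{center}
\begin{tabular}{|c|c|l|c|}
\hline
$(m,n)$ & Cyclotomic part & Coefficients of $f(-x)$ & $(p,q)$\\
\hline
$(3,5)$ & $[3]$ & 1\ 2\ 2\ 3\ 2\ 2\ 1 & $(3,3)$\\
\hline
$(3,8)$ & $[3][4]$ & 1\ 1\ 0\ 1\ 0\ 1\ 1 & $(3,3)$\\
\hline
$(5,9)$ & $[3][5]$ & 1\ 1\ 0\ 1\ 1\ 1\ 0\ 1\ 1 & $(3,5)$\\
\hline
\end{tabular}
\end{center}

The spaces $W_c$ have dimensions $2$, $5$ and $6$. The last column therefore follows from the next proposition.

\begin{proposition}\label{definite}
For each of these three links, $G$ is positive definite on $W_c$.
\end{proposition}

\noindent{Proof.} In each case the cyclotomic part is $[\gcd(m,n+1)]\,[\gcd(m+1,n)]$, which has simple roots. Eigenvectors for distinct roots are orthogonal, so we may treat one root $x=e^{2i\psi}$, $0<\psi<\pi$, at a time. For this root,
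\begin{equation}\label{vanishing}
\sin m\psi=\sin(n+1)\psi=0\qquad\mbox{or}\qquad\sin(m+1)\psi=\sin n\psi=0 .
\end{equation}
An eigenvector has entries $z_j=e^{-ij\psi}\xi_j$, where the $\xi_j$ are real and
$$
\xi_{j-1}+\xi_{j+1}=2\varepsilon_j\xi_j\cos\psi,\qquad\xi_0=\xi_{m+n+1}=0 .
$$
Let $E=\sum\varepsilon_j\xi_j^2$. Multiplying the recurrence by $\xi_j$ and summing gives $\sum\xi_j\xi_{j+1}=E\cos\psi$. Hence $z^*Gz=2E\sin^2\psi$.

Solving the recurrence from its two ends, we get
\begin{align*}
\xi_j&=(-1)^j\beta\sin j\psi&&(0\le j\le m+1),\\
\xi_{m+n+1-j}&=\alpha\sin j\psi&&(0\le j\le n+1).
\end{align*}
Comparing the two expressions for $\xi_m$ and $\xi_{m+1}$, and using (\ref{vanishing}), we find that $|\alpha|=|\beta|\ne0$. Since $n\ge m+2$,
$$
E=\alpha^2\sum_{j=m+1}^n\sin^2j\psi>0 .
$$
\qed

\noindent{Proof of Corollary~\ref{answers}.} The table and Theorem~\ref{isolated} show that the three links are isolated. The link $K_{3,5}$ is a knot, since $\Delta(1)=\pm1$. Connected sum with trefoils changes neither $f$ nor the form on $W_f$. So there are isolated Salem fibered knots of every genus at least $4$.

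An isolated link has no successor in the poset. It has no predecessor either. Indeed, suppose it arose by trefoil plumbing along a P-V locus with polynomial $P$. Continuing the same iteration, we see from (\ref{SB}) that the next locus has polynomial $t^2P$, so it is again a P-V locus. Each isolated knot is therefore a connected component by itself.\qed

\end{document}
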